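\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\oF}{\overline{\mathcal F}}
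\newcommand{\Po}{\mathcal P}
\newcommand{\cc}{{\underline c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[ABHY polytopes for $\tau$-tilting finite algebras]{ABHY polytopes and nef cones of $g$-vector fans for $\tau$-tilting finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 13F60, 52B11, 14M25}

\begin{document}

\begin{abstract}
The construction of the associahedron due to Arkani-Hamed, Bai, He, and Yan is known to extend to cluster algebras of finite type and to certain gentle algebras. We formulate it for every algebra with a finite $g$-vector fan, with one mesh relation for each brick, and we determine exactly when it realizes the fan. This happens if and only if the nef cone of the fan is simplicial, and if and only if one $\Hom$ space vanishes for each brick. The rays of the nef cone are then the submodule polytopes of the bricks. We also determine the facets of the nef cone for all representation-finite gentle algebras, answering a question of Padrol, Palu, Pilaud, and Plamondon.
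\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional algebra over a field $k$, with $n$ simple modules. A \emph{brick} is a module whose endomorphism ring is a division ring. We assume throughout that $A$ has finitely many bricks, or equivalently that it is \emph{$\tau$-tilting finite} \cite{DIJ}. This is the condition under which the $g$-vector fan $\Sigma$ of $A$ is finite and covers $\RR^n$. For the path algebra of a Dynkin quiver, $\Sigma$ is the $g$-vector fan of the corresponding cluster algebra. Other algebras give Coxeter fans, non-kissing fans, and many more. The polytopes whose normal fans coarsen $\Sigma$, taken up to translation, form a polyhedral cone $\Nef(\Sigma)$. It is the nef cone of the toric variety of $\Sigma$, and its interior is called the type cone.

For Dynkin quivers, this cone was described by Bazier-Matte, Chapelier-Laget, Douville, Mousavand, Thomas, and Y\i ld\i r\i m \cite{BCDMTY}, who generalized the ABHY construction of the associahedron \cite{ABHY}. They realized $\Sigma$ by slicing an orthant with deformed mesh relations. They also showed that $\Nef(\Sigma)$ is simplicial, with rays given by Newton polytopes of $F$-polynomials. Padrol, Palu, Pilaud, and Plamondon \cite{PPPP} extended the realization and the simpliciality to all seeds of finite type, and to the gentle algebras which have no oriented $2$-cycle and whose indecomposable modules are all bricks. Their method, which is to show that Auslander--Reiten relations positively generate the exchange relations, also applies to some other algebras whose indecomposables are bricks. They observed that the nef cone of a gentle algebra need not be simplicial, and asked for its facets in general. Further results on the Newton polytopes in finite type are in \cite{AHL,JLS}.

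For an arbitrary $\tau$-tilting finite algebra, it is known that $\Sigma$ is the normal fan of the submodule polytope of a suitable module \cite{Fei,AHIKM}. The whole nef cone has been studied for particular families, such as permutree fans \cite{APR}. For the braid fan, the shard polytopes of Padrol, Pilaud, and Ritter \cite{PPR} form a basis of the span of the nef cone, and they are submodule polytopes \cite{ABDMPT}.

In this paper we give an ABHY construction for every $\tau$-tilting finite algebra. Auslander--Reiten sequences are no longer suitable, since $A$ may have infinitely many of them and their terms need not give rays of $\Sigma$. We replace them by one relation for each brick. Our main result, Theorem~\ref{th-main}, is a necessary and sufficient condition for the construction to realize $\Sigma$. When the condition fails, the nef cone is not simplicial, so no other choice of relations could parameterize the realizations of $\Sigma$ by an orthant.

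We then turn to nef cones which are not simplicial. Theorem~\ref{th-facets} gives a sufficient condition and a necessary condition for an exchange relation to define a facet. Theorem~\ref{th-gentle} shows that the two coincide for gentle algebras, which answers the question of \cite{PPPP}. One might hope that at least one of the two conditions characterizes facets for all algebras. We show by example that neither does, and we do not have an exact description of the facets in that generality.

\section{Construction}\label{construction}

We take $A$ to be basic, with indecomposable projectives $P_1,\dots,P_n$. The dimension vector $\udim M$ of a module has entries $\dim_k\Hom(P_i,M)$. The \emph{submodule polytope} $\Po_M\subset\RR^n$ is the convex hull of the dimension vectors of the submodules of $M$. We write $\mathsf T(M)$ and $\mathsf F(M)$ for the smallest torsion class and the smallest torsion-free class containing $M$. Let $\cB$ be the set of isomorphism classes of bricks.

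Consider complexes of projectives $Y=(Y^{-1}\to Y^0)$ in the homotopy category. The $g$-vector $g(Y)\in\mathbb Z^n$ records the multiplicities of the $P_i$ in $Y^0$ minus those in $Y^{-1}$. We call $Y$ \emph{rigid} if $\Hom(Y,Y[1])=0$. Let $\cI$ be the set of indecomposable rigid complexes. It consists of the $P_i[1]$ and the minimal presentations of the indecomposable $\tau$-rigid modules. A subset of $\cI$ is \emph{compatible} if its direct sum is rigid. The maximal compatible sets have $n$ elements, and we call them \emph{clusters}. The $g$-vectors of the compatible sets span the cones of the complete simplicial fan $\Sigma$ \cite{AIR,DIJ}.

For each brick $C$ there is a unique indecomposable $\tau$-rigid module $U_C$ with $\Fac U_C=\mathsf T(C)$, and every indecomposable $\tau$-rigid module arises in this way from exactly one brick \cite{DIJ}. In particular $|\cI|=|\cB|+n$. Dually, there is a unique indecomposable $V_C$ with $\Hom(\tau^{-1}V_C,V_C)=0$ and $\Sub V_C=\mathsf F(C)$. We attach two elements of $\cI$ to $C$:
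\begin{itemize}
\item $X_C$ is the minimal presentation of $U_C$;
\item $X'_C$ is the minimal presentation of $\tau^{-1}V_C$, unless $V_C$ is the injective at $i$, in which case $X'_C=P_i[1]$.
\end{itemize}
There is a unique expression $g(X_C)+g(X'_C)=\sum_{Y}m_{C,Y}\,g(Y)$ whose coefficients are non-negative and supported on a compatible set.

Write $p_Y$ for the coordinates on $\RR^{\cI}$. Given non-negative real numbers $\cc=(c_C)_{C\in\cB}$, the \emph{$\cc$-deformed mesh relations} are
$$p_{X_C}+p_{X'_C}=c_C+\sum_{Y\in\cI}m_{C,Y}\,p_Y\qquad(C\in\cB).$$
Let $\mathbb E_\cc$ be their solution set, and $\mathbb U_\cc$ the part of it where all coordinates are non-negative. Let $\pi:\RR^\cI\to\RR^n$ be the projection to the coordinates indexed by $P_1[1],\dots,P_n[1]$, and set $\mathbb A_\cc=\pi(\mathbb U_\cc)$. For a Dynkin quiver we have $U_C=V_C=C$, and this is the construction of \cite{BCDMTY}.

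\begin{example}\label{ex-b2}
We denote a uniserial module by its composition factors, starting from the top. Let $A$ be given by an arrow $1\to2$ and a loop $\varepsilon$ at $1$, with $\varepsilon^2=0$. The bricks are $2$, $12$, $112$, and $1$. The corresponding modules $U_C$ are $P_2$, $P_1$, $112$, and $11$; two of these are not bricks. Indexing the coordinates by $g$-vectors, the relations are
\begin{align*}
p_{0,1}+p_{1,-1}&=c_2+p_{1,0},& p_{1,0}+p_{1,-2}&=c_{12}+2p_{1,-1},\\
p_{1,-1}+p_{0,-1}&=c_{112}+p_{1,-2},& p_{1,-2}+p_{-1,0}&=c_1+2p_{0,-1}.
\end{align*}
\end{example}

Put $d_C=\dim_k\Hom(U_C,C)$. We will see that $d_C=1$ if $k$ is algebraically closed. We can now state our main theorem.

\begin{theorem}\label{th-main}
For a $\tau$-tilting finite algebra, the following are equivalent.
\begin{enumerate}
\item Whenever all $c_C$ are positive, $\pi:\mathbb E_\cc\to\RR^n$ is a bijection and $\mathbb A_\cc$ is a polytope with outer normal fan $\Sigma$.
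\item $\Nef(\Sigma)$ is simplicial.
\item $\Nef(\Sigma)$ is generated by the polytopes $\Po_C$ for $C\in\cB$.
\item $\Hom(\tau^{-1}V_C,\tau U_C)=0$ for every brick $C$.
\end{enumerate}
When these conditions hold, for every non-negative $\cc$ we have the Minkowski sum
$$\mathbb A_\cc=\sum_{C\in\cB}\frac{c_C}{d_C}\,\Po_C,$$
and each polytope whose normal fan coarsens $\Sigma$ is a translate of exactly one $\mathbb A_\cc$. For positive $\cc$, the equation $p_Y=0$ defines the facet with outer normal $g(Y)$.
\end{theorem}

Over $\mathbb C$, the polytope $\Po_C$ is the Newton polytope of the $F$-polynomial of $C$ (see \cite{BCDMTY,Fei}). Thus the theorem also extends the description of Newton polytopes given in \cite{BCDMTY}.

\begin{example}
In Example~\ref{ex-b2}, condition (4) holds because, for each brick, $U_C$ is projective or $V_C$ is injective. If $c_{12}=1$ and the other constants vanish, $\mathbb A_\cc$ is the triangle $0\le y_1\le y_2\le1$, which is $\Po_{12}$. On the other hand, for the oriented $2$-cycle with radical square zero, the simple $C=1$ has $\tau^{-1}V_C=\tau U_C=2$, so (4) fails. Here $\Sigma$ is the normal fan of a hexagon, and its nef cone has dimension four and six facets.
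\end{example}

\section{Background on torsion classes}\label{background}

For a two-term complex $Y$, write $HY=H^0(Y)$ and $H'Y=H^{-1}(\nu Y)$, where $\nu$ is the Nakayama functor. If $Y$ is the minimal presentation of $M$, these modules are $M$ and $\tau M$. In particular $HX_C=U_C$, $H'X_C=\tau U_C$, $HX'_C=\tau^{-1}V_C$, and $H'X'_C=V_C$. An element of $\cI$ is determined by whichever of $HY$ and $H'Y$ is non-zero. We have
\begin{equation}\label{pairing}
\la g(Y),\udim M\ra=\dim\Hom(HY,M)-\dim\Hom(M,H'Y).
\end{equation}
Passing to the opposite algebra interchanges the roles of $H$ and $H'$, so each statement below has a dual.

We use the following facts from \cite{AIR,Jasso,DIJ,DIRRT}; see also \cite{Asai,AHIKM}, where the field is arbitrary. Let $Y$ be rigid, with $m$ non-isomorphic indecomposable summands.
\begin{itemize}
\item $\cT_Y=\Fac HY$ and $\oT_Y={}^\perp H'Y$ are torsion classes, with $\cT_Y\subseteq\oT_Y$. Their torsion-free classes are $\oF_Y=(HY)^\perp$ and $\cF_Y=\Sub H'Y$. Moreover $\Ext^1(HY,\oT_Y)=0$. We write $t_YM\subseteq\bar t_YM$ for the two torsion parts of a module $M$.
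\item For a cluster, $\cT_Y=\oT_Y$, and this gives a bijection between clusters and torsion classes. For any rigid $Y$, the cluster of a torsion class $\cT$ contains the summands of $Y$ if and only if $HY\in\cT$ and $H'Y\in\cT^\perp$.
\item $\cW_Y=\oT_Y\cap\oF_Y$ is closed under kernels, cokernels, and extensions. It is equivalent to the module category of an algebra with $n-m$ simples.
\end{itemize}

A \emph{wall} is a compatible set $w$ with $n-1$ elements. We identify it with its direct sum and with its cone. The category $\cW_w$ has one simple object $C$, a brick called the \emph{label} of $w$. It is the only brick in $\cW_w=\Filt(C)$, the category of modules filtered by $C$. The wall lies in two clusters, $w\oplus X_w$ and $w\oplus X'_w$, whose torsion classes are $\oT_w$ and $\cT_w$ respectively. These form a cover relation in the lattice of torsion classes, and every cover relation arises in this way. There is a triangle
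$$X_w\to E_w\to X'_w\to X_w[1]$$
with $E_w$ a sum of elements of $w$, so $g(X_w)+g(X'_w)=g(E_w)$. We call $(X_w,X'_w)$ an \emph{exchange pair}. Finally, for rigid $Y$, every brick in $\cW_Y$ labels a wall containing the summands of $Y$. In particular, every brick labels some wall.

Set $U_w=HX_w$ and $V_w=H'X'_w$. The label $C$ lies in $\oT_w=\Fac(Hw\oplus U_w)$, while $\Hom(Hw,C)=0$. Hence
$$d_w=\la g(X_w),\udim C\ra=\dim\Hom(U_w,C)$$
is positive, and $X_w$ is the only element $Y$ of the cluster $w\oplus X_w$ with $\Hom(HY,C)\neq0$.

\section{Submodule polytopes and walls}\label{walls}

Let $\cH$ be the space of functions on $\RR^n$ which are linear on each cone of $\Sigma$ and vanish on the negative orthant. Its dimension is $|\cI|-n=|\cB|$. Taking support functions identifies $\Nef(\Sigma)$ with the cone of convex functions in $\cH$. For a wall $w$, define a linear form on $\cH$ by
$$\ell_w(h)=\frac{h(g(X_w))+h(g(X'_w))-h(g(E_w))}{d_w}.$$
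Then $\Nef(\Sigma)$ is cut out by the inequalities $\ell_w\geq0$. A polytope in $\Nef(\Sigma)$ has normal fan exactly $\Sigma$ if and only if all these inequalities are strict \cite[Chapter 6]{CLS}.

Let $h_M$ be the support function of $\Po_M$, and abbreviate $\ell_w(h_M)$ to $\ell_w(M)$. The next lemma is essentially known \cite{BKT,Fei,AHIKM}.

\begin{lemma}\label{support}
We have $h_M\in\Nef(\Sigma)$, and $h_M(g(Y))=\dim\Hom(HY,M)$ for rigid $Y$. The number $\ell_w(M)$ is the length of $\bar t_wM/t_wM$ in $\cW_w$.
\end{lemma}

\begin{proof}
Let $\theta$ lie in the cone of a cluster with torsion class $\cT$, and let $tM$ be the torsion part of $M$. By \eqref{pairing}, $\theta$ is non-negative on $\cT$ and non-positive on $\cT^\perp$. So for $L\subseteq M$,
$$\la\theta,\udim L\ra\le\la\theta,\udim (L\cap tM)\ra\le\la\theta,\udim tM\ra.$$
Thus $h_M(\theta)=\la\theta,\udim tM\ra$, and the first two claims follow from \eqref{pairing}. Applying this to the two clusters containing $w$ gives $d_w\ell_w(M)=\la g(X_w),\udim(\bar t_wM/t_wM)\ra$.
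\end{proof}

In particular, if $w$ has label $C$, then $\ell_w(C)=1$, and $\ell_w(M)=0$ unless $C$ is a subquotient of $M$. Consequently, walls with different labels have non-proportional forms. It follows that the label of $w$ and the form $\ell_w$ depend only on the exchange pair. The following lemma generalizes the basis of shard polytopes in \cite{PPR}.

\begin{lemma}\label{basis}
The functions $h_C$ for $C\in\cB$ form a basis of $\cH$. The expansion of $h_M$ in this basis involves only bricks $C$ with $\dim C\le\dim M$.
\end{lemma}

\begin{proof}
Let $h=\sum x_Ch_C$ with coefficients not all zero. Choose $C$ of maximal dimension with $x_C\neq0$, and a wall $w$ labelled $C$. Then $\ell_w(h)=x_C\neq0$. This proves linear independence, and $\dim\cH=|\cB|$. If $h=h_M$, it also shows that $C$ is a subquotient of $M$.
\end{proof}

\begin{lemma}\label{lift}
Let $w$ be a wall with label $C$.
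\begin{enumerate}
\item If $M\in\oT_w$ and $f:M\to C$ is non-zero, then $f$ is surjective, and every map $U_w\to C$ factors through $f$.
\item For any module $M$, we have $\ell_w(M)>0$ if and only if some composite $U_w\to M\to V_w$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f$ factors through $M/t_wM\in\cW_w$, and $C$ is simple in $\cW_w$. So $f$ is surjective, and its kernel is an extension of an object of $\cW_w$ by $t_wM$. The kernel thus lies in $\oT_w$, and $\Ext^1(U_w,\ker f)=0$.

(2) We have $\ell_w(M)>0$ if and only if the map $\bar t_wM\to M/t_wM$ is non-zero. Since $\oT_w=\Fac(Hw\oplus U_w)$ and $\oF_w=\Sub(H'w\oplus V_w)$, this happens if and only if some composite $Hw\oplus U_w\to M\to H'w\oplus V_w$ is non-zero. Finally, $\Hom(Hw,\oF_w)=0$ and $\Hom(\oT_w,H'w)=0$.
\end{proof}

Taking $M=U_w$ in (1), we see that $\Hom(U_w,C)$ is a simple module over the local ring $\End(U_w)$. So $d_w=1$ if the residue field of this ring is $k$.

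For walls $v$ and $w$ with the same label, write $v\preceq w$ if $\ell_v(M)=0$ for every module $M$ with $\ell_w(M)=0$.

\begin{lemma}\label{order}
Let $v\preceq w$ have label $C$, and choose non-zero maps $q_v:U_v\to C$ and $q_w:U_w\to C$. Then $q_w$ factors through $q_v$. If also $q_v$ factors through $q_w$, then $X_v=X_w$. Consequently $\preceq$ is a partial order on the exchange pairs with label $C$.
\end{lemma}

\begin{proof}
Let $M=U_v/\bar t_wU_v$. Since $M\in\cF_w$, we have $\ell_w(M)=0$, and so $\ell_v(M)=0$. As $M\in\oT_v$, this means that $M\in\cT_v$, whence $\Hom(M,C)=0$. Therefore $q_v$ is non-zero on $\bar t_wU_v$, and Lemma~\ref{lift}(1) gives $\varphi$ with $q_w=q_v\varphi$.

If also $q_v=q_w\psi$, then $q_w\psi\varphi=q_w$, so $\psi\varphi$ is not nilpotent. Since $U_v$ and $U_w$ are indecomposable, they are isomorphic. This and the dual statement prove antisymmetry.
\end{proof}

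In particular, distinct exchange pairs have non-proportional forms. We call a wall \emph{minimal} if its exchange pair is minimal for $\preceq$.

\begin{proposition}\label{minimal}
If $w$ is minimal, then $\ell_w\geq0$ defines a facet of $\Nef(\Sigma)$.
\end{proposition}

\begin{proof}
Write $\ell_w=\sum a_v\ell_v$, where each $a_v$ is positive and each $\ell_v$ defines a facet. Let $C$ be the label of $w$. Some $v$ in the sum has $\ell_v(C)>0$, so its label $B$ is a subquotient of $C$. Also $\ell_w(B)\geq a_v>0$, so $C$ is a subquotient of $B$. Thus $B=C$. All terms of the sum are non-negative on modules, so $v\preceq w$. By minimality, $\ell_v=\ell_w$.
\end{proof}

\section{Proof of correctness}\label{proof}

We first need a supply of walls with a given label. The argument is of the kind used in \cite{BCZ} to describe cover relations between torsion classes.

\begin{lemma}\label{makewall}
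Let $C$ be a brick and let $\Hom(N,C)=0$. There is a wall $w$ with label $C$ such that $\oT_w=\mathsf T(C\oplus N)$ and $\cT_w=\oT_w\cap{}^\perp C$.
\end{lemma}

\begin{proof}
Put $\cT'=\mathsf T(C\oplus N)$. Consider the modules $M\in\cT'$ such that each non-zero map $M\to C$ is surjective with kernel in $\cT'$. They include $C$ and $N$, and they are closed under quotients. They are also closed under extensions. Indeed, let $0\to M_1\to M\to M_2\to0$ be exact and let $f:M\to C$ be non-zero. If $f(M_1)=0$, then $f$ induces a surjection $M_2\to C$, and $\ker f$ is an extension of its kernel by $M_1$. Otherwise $f(M_1)=C$, and $\ker f$ is an extension of $M_2$ by $\ker f\cap M_1$. So every module in $\cT'$ has this property.

Put $\cT=\cT'\cap{}^\perp C$, which contains $N$. A torsion class inside $\cT'$ which properly contains $\cT$ contains a module mapping onto $C$, so it equals $\cT'$. Hence $\cT\subset\cT'$ is a cover relation. Its label is $C$, because $C$ is a brick in $\cT'\cap\cT^\perp$.
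\end{proof}

The following lemma explains condition (4) of the theorem.

\begin{lemma}\label{key}
For a brick $C$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Hom(\tau^{-1}V_C,\tau U_C)=0$.
\item[(b)] $(X_C,X'_C)$ is an exchange pair with label $C$.
\item[(c)] There is only one minimal exchange pair with label $C$.
\end{enumerate}
In this case the minimal pair is $(X_C,X'_C)$.
\end{lemma}

\begin{proof}
Let $N$ be $0$ or, if (a) holds, $\tau^{-1}V_C$. In both cases $\Hom(N,C)=0$, since $C\in\Sub V_C$. Let $w$ be the wall given by Lemma~\ref{makewall}. We have $U_C\in\mathsf T(C)\subseteq\oT_w$. Also $\tau U_C\in\cF_w$, since neither $C\in\Fac U_C$ nor $N$ has a non-zero map to $\tau U_C$. So $X_C$ belongs to the cluster of $\oT_w$. As $\Hom(U_C,C)\neq0$, we get $X_w=X_C$.

Assume (a), and take $N=\tau^{-1}V_C$. Then $\tau^{-1}V_C\in\cT_w$ and $V_C\in\mathsf F(C)\subseteq\oF_w$, so $X'_C$ belongs to the cluster of $\cT_w$. As $\Hom(C,V_C)\neq0$, we get $X'_w=X'_C$. This proves (b). Conversely, (b) implies (a), because $HX'_w\in\cT_w$ and $H'X_w\in\cF_w$ for any wall $w$.

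Assume (b), with corresponding wall $w$, and let $v$ be any wall labelled $C$. If $\ell_w(M)>0$, there is a non-zero composite $U_C\to M\to V_C$. Since $U_C\in\oT_v$ and $V_C\in\oF_v$, the map $\bar t_vM\to M/t_vM$ is non-zero, and $\ell_v(M)>0$. So $w\preceq v$, proving (c) and the last sentence.

Assume (c), and let $v$ be a minimal wall labelled $C$. Take $N=0$ above, so that $U_w=U_C$. The poset is finite, so $v\preceq w$. Since $U_C\in\oT_v$, Lemma~\ref{lift}(1) shows that $q_v$ factors through $q_w$. Hence $X_v=X_C$ by Lemma~\ref{order}. Dually, $X'_v=X'_C$.
\end{proof}

\begin{proposition}\label{dual}
Suppose that for every brick $C$ there is a wall $w_C$ with label $C$ and exchange pair $(X_C,X'_C)$. Then the forms $\ell_{w_C}$ are the basis dual to the $h_C$.
\end{proposition}

\begin{proof}
We know that $\ell_{w_C}(C)=1$. Suppose the proposition is false, and let $B$ be a brick of least dimension such that $\ell_{w_C}(B)>0$ for some brick $C\neq B$. By Lemma~\ref{lift}(2), there is a non-zero composite $U_C\to B\to V_C$. Since $V_C\in\mathsf F(C)$, it follows that
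\begin{equation}\label{nonzero}
\Hom(B,C)\neq0.
\end{equation}
Let $L\subseteq B$ be the image of the map from $U_C$. By the same lemma, $\ell_{w_C}(L)>0$.

We claim that $L\neq B$. Otherwise $B\in\mathsf T(C)$, so there is a non-zero map $C\to B$. By \eqref{nonzero} and Lemma~\ref{lift}(1), there is also a surjection $B\to C$. The composite $B\to C\to B$ is non-zero and hence invertible, which forces $B\cong C$.

By Lemma~\ref{basis}, we can now write $h_L=\sum x_Dh_D$, where $D$ runs over the bricks of dimension less than $\dim B$. By the choice of $B$, each coefficient is $x_D=\ell_{w_D}(L)\geq0$, and $C$ occurs with a positive coefficient. Evaluating at $g(X_B)$ and using Lemma~\ref{support}, we obtain
$$\dim\Hom(U_B,L)\geq x_C\dim\Hom(U_B,C).$$
Since $L$ is a proper submodule of the brick $B$, we have $\Hom(B,L)=0$. As $U_B\in\mathsf T(B)$, the left side vanishes. Thus $\Hom(U_B,C)=0$. But $B\in\Fac U_B$, so this contradicts \eqref{nonzero}.
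\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
By Lemma~\ref{basis}, (3) implies (2).

Assume (2). Then $\Nef(\Sigma)$ has $|\cB|$ facets. Each brick labels at least one minimal exchange pair, and by Proposition~\ref{minimal} all these pairs define distinct facets. So each brick labels exactly one, and Lemma~\ref{key} gives (4).

Assume (4). By Lemma~\ref{key} and Proposition~\ref{dual}, every $h\in\cH$ satisfies
\begin{equation}\label{expand}
h=\sum_{C\in\cB}\ell_{w_C}(h)\,h_C.
\end{equation}
The coefficients are non-negative if $h$ is convex. This gives (3).

It remains to treat (1). Each $p\in\RR^\cI$ can be written uniquely as
$$p_Y=h(g(Y))-\la g(Y),y\ra,\qquad h\in\cH,\quad y\in\RR^n,$$
and then $y=\pi(p)$. The deformed mesh relations say that $\mu_C(h)=c_C$ for all $C$, where
$$\mu_C(h)=h(g(X_C))+h(g(X'_C))-h\bigl(g(X_C)+g(X'_C)\bigr).$$

If (4) holds, then $\mu_C=d_C\ell_{w_C}$. By \eqref{expand}, the unique solution is $h=\sum(c_C/d_C)h_C$. So $\pi$ is bijective on $\mathbb E_\cc$, and
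\begin{equation}\label{ineq}
\mathbb A_\cc=\{y\mid\la g(Y),y\ra\le h(g(Y))\text{ for all }Y\in\cI\}.
\end{equation}
Since $h$ is convex and linear on the cones of $\Sigma$, this is the polytope with support function $h$, namely $\sum(c_C/d_C)\Po_C$. If $\cc$ is positive and $w$ has label $C$, then $\ell_w(h)\geq c_C/d_C>0$, so the normal fan is $\Sigma$. This proves (1) and the final assertions of the theorem.

Conversely, assume (1). The linear map $\mu=(\mu_C):\cH\to\RR^\cB$ takes every positive value exactly once, so it is an isomorphism. Convex functions satisfy $\mu_C\geq0$. If $\mu(h)=\cc$ is positive, then the polytope \eqref{ineq} has normal fan $\Sigma$. Each of its inequalities therefore defines a facet, so $h$ is its support function and is convex. Thus $\mu$ identifies $\Nef(\Sigma)$ with an orthant, which gives (2).
\end{proof}

We record two consequences, the first of which is \eqref{expand} for $h=h_M$.

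\begin{corollary}
If $\Nef(\Sigma)$ is simplicial, then $\Po_M=\sum_{C\in\cB}\ell_{w_C}(M)\Po_C$ for every module $M$.
\end{corollary}

\begin{corollary}\label{rigid}
Suppose that $\Hom(C,\tau C)=0=\Hom(\tau^{-1}C,C)$ for every brick $C$. Then $\Nef(\Sigma)$ is simplicial if and only if $\Hom(\tau^{-1}C,\tau C)=0$ for every brick $C$. In particular, it is simplicial for every representation-directed algebra.
\end{corollary}

\begin{proof}
Here $U_C=V_C=C$. A non-zero map in any of the three $\Hom$ spaces would, together with Auslander--Reiten sequences, give a cycle of non-zero non-invertible maps between indecomposables. A representation-directed algebra has no such cycle.
\end{proof}

\begin{example}
Condition (4) does not pass to faces. Take the Nakayama algebra on the oriented $4$-cycle with projectives $1234$, $234$, $3412$, and $412$. The modules which are neither projective nor injective have length at most two, and Corollary~\ref{rigid} shows that $\Nef(\Sigma)$ is simplicial. However, the bricks $12$ and $34$ generate a category $\cW_Y$ equivalent to the modules over the $2$-cycle with radical square zero. So $\mathbb A_\cc$ has a hexagonal face whose own nef cone is not simplicial.
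\end{example}

\section{Facets of the nef cone}\label{facets}

Let $w$ be a wall with label $C$, and write $E=E_w$. Then $C\in\cW_w\subseteq\cW_E$. We call $w$ \emph{isolated} if $C$ is a simple object of $\cW_E$ and has no extensions, in either direction, with the other simple objects of $\cW_E$. For instance, this holds if every element of $w$ occurs in $E$. The condition is modelled on the notion of a contractible curve class on a toric variety \cite{Casagrande}.

\begin{theorem}\label{th-facets}
Let $A$ be $\tau$-tilting finite. Every minimal wall defines a facet of $\Nef(\Sigma)$, and every wall which defines a facet is isolated. Neither converse holds in general.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{minimal}, and the last is shown in Example~\ref{counter} below.

We begin the proof of the second by showing that $\ell_w$ is additive on $\cW_E$. Let $N\in\cW_E$. Then $t_wN\in\cW_E$, so $g(E)=g(X_w)+g(X'_w)$ vanishes on $\udim t_wN$. Both terms are non-negative on $\cT_w$, so both vanish there. Dually, both vanish on $\udim(N/\bar t_wN)$. Therefore $d_w\ell_w(N)=\la g(X_w),\udim N\ra$, which is additive.

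Take a saturated chain of torsion classes from $\cT_E$ to $\oT_E$, with walls $v_1,\dots,v_m$ and labels $C_1,\dots,C_m$. For any module $M$, the subquotient $N=\bar t_EM/t_EM$ has $\ell_w(N)=\ell_w(M)$, because $\cT_E\subseteq\cT_w\subset\oT_w\subseteq\oT_E$. The chain gives a filtration of $N$ in which $C_i$ contributes $\ell_{v_i}(M)$ factors. Since the $h_M$ span $\cH$, additivity yields
$$\ell_w=\sum_{i=1}^m\ell_w(C_i)\,\ell_{v_i}.$$
Every brick of $\cW_E$ is a label in some such chain. So if $\ell_w$ defines a facet, it vanishes on all bricks of $\cW_E$ other than $C$. It is positive on some composition factor of $C$ in $\cW_E$, so $C$ is simple. A non-split extension between $C$ and another simple object would be a brick on which $\ell_w=1$, so there is none.
\end{proof}

\begin{example}\label{counter}
Consider the quiver with arrows $a:0\to1$, $b:1\to2$, $c:2\to0$, and a loop $\varepsilon$ at $1$. Composing from right to left, let $\Lambda$ be defined by the relations
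$$\varepsilon^2=\varepsilon a=cba=acb=bac=0,$$
and let $\Lambda'=\Lambda/(ac)$. The bricks of $\Lambda$ are
$$0,\ 1,\ 2,\ 01,\ 12,\ 20,\ 012,\ 120,\ 201,\ 112,\ 1120,\ K,\ N.$$
Here $K=P_1/(cb)$, and $N$ is obtained from $112$ by adding a basis vector at $0$ which $a$ sends to the image of $\varepsilon$. All but $201$ are $\Lambda'$-modules.

To check the list, note that the first nine are the indecomposables with $\varepsilon=0$. A brick with $\varepsilon\neq0$ has the simple $1$ in its top, and hence not in its socle. So $b$ is injective on $\ker\varepsilon$, which gives $ac=0$. Then $a=0$ or $c=0$, as otherwise the simple $0$ would lie in both top and socle. The case $a=0$ is an algebra of type $B_3$ or $C_3$ in the sense of \cite{GLS}. It has nine bricks, of which $112$, $1120$, and $K$ have $\varepsilon\neq0$. If $c=0\neq a$, the brick is determined by two flags in $\ker\varepsilon$, namely $\operatorname{im}a$ and $\varepsilon(\ker b)\subseteq\operatorname{im}\varepsilon$. Two flags have a common adapted basis, so $\ker\varepsilon$ is a line, and we find only $N$.

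If $\theta=(\theta_0,\theta_1,\theta_2)$ is interior to a wall $v$ with label $C$, then the face of $\Po_M$ maximizing $\theta$ is a translate of the segment from $0$ to $\ell_v(M)\udim C$. The values below are read off in this way. For either algebra, let $w$ be the wall spanned by $(0,1,-1)$ and $(0,1,-2)$, whose label is $0$. The form $\ell_w$ is $1$ on the bricks $0$, $01$, $20$, $120$, $201$, $K$, $N$, and it vanishes on the others.

\emph{Over $\Lambda'$, the wall $w$ is isolated but does not define a facet.} The form $\ell_w$ is not additive on the category $\cW_Y$ of either ray $Y$ of $w$, as the modules $012$ and $1120$ show. So both rays occur in $E_w$, and $w$ is isolated. Now take a wall labelled $0$ on which $\theta_1<0<\theta_2$, a wall labelled $01$ on which $\theta_2<0$, a wall labelled $20$ on which $\theta_1>0$, and any walls labelled $120$, $K$, and $N$. Each of these six forms vanishes on all bricks except its label. So $\ell_w$ is their sum.

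\emph{Over $\Lambda$, the wall $w$ defines a facet but is not minimal.} For $C=0$ we have $U_C=V_C=C$, $\tau C=11$, and $\tau^{-1}C=2$. By Lemmas~\ref{key} and~\ref{lift}(2), the form of the unique minimal pair is positive only on modules having $C$ as a summand. As $\ell_w(01)=1$, the wall $w$ is not minimal.

Next, write $\ell_w$ as a positive combination of forms defining facets. They all vanish on $1$, $2$, $012$, and $1120$. At least one of them, say $\ell_v$, shares with $\ell_w$ the property
$$\ell_v(201)<\ell_v(01)+\ell_v(20).$$
The label of $v$ must be $01$, $20$, or $0$. If it is $01$, then $\ell_v(012)=0$ forces $\theta_2<0$ on $v$. If it is $20$, then $\ell_v(1120)=0$ forces $\theta_1>0$. In both cases the two sides of the inequality equal $1$, which is absurd. So the label is $0$, and the inequality gives $\theta_1>0$ or $\theta_2<0$ on $v$. Vanishing on $012$ excludes the region where $\theta_1$ and $\theta_1+\theta_2$ are positive. Vanishing on $1120$ excludes the region where $\theta_2$ and $2\theta_1+\theta_2$ are negative. What remains is $v=w$.
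\end{example}

The next section uses the following property of isolated walls.

\begin{lemma}\label{kernel}
If $w$ is isolated with label $C$, then the kernel of a non-zero map $q:U_w\to C$ lies in $\Fac H(E_w\oplus X_w)$.
\end{lemma}

\begin{proof}
Write $E=E_w$ and $U=U_w$. The module $U/t_EU$ lies in $\cW_E$ and maps onto $C$. Since $\Ext^1(U,t_EU)=0$, its endomorphism ring is a quotient of $\End(U)$, so it is indecomposable. As $w$ is isolated, $\Filt(C)$ is a direct factor of $\cW_E$, and hence $U/t_EU\in\Filt(C)$. So $\ker q$ is an extension of an object of $\Filt(C)$ by $t_EU\in\Fac HE$. Finally, $\Fac H(E\oplus X_w)$ is a torsion class containing $C$.
\end{proof}

\section{The nef cone of a gentle algebra}\label{gentle}

In this section $A$ is a representation-finite gentle algebra, with connected quiver $Q$.

\subsection{Brief reminder on walks}
We follow \cite{PPP,BDMTY}; see also \cite[Section 2]{PPPP}. Add leaves and relations to $Q$ so that it remains gentle and each original vertex has two incoming and two outgoing arrows. The four arrows at such a vertex form two \emph{pairs}, each made up of an incoming and an outgoing arrow whose composite is a relation. We work in the universal cover of the enlarged quiver. This is a tree, on which the deck transformations act freely. A \emph{translate} means an image under a deck transformation.

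A \emph{string} is a path in the tree which, at each intermediate vertex, arrives through one pair and leaves through the other. A step is \emph{direct} if it follows its arrow, and \emph{inverse} otherwise. At a vertex other than a leaf, a string thus has one direct and one inverse continuation. Since $A$ is representation-finite, we have:
\begin{itemize}
\item[(R)] No string leaves two different translates of a vertex through corresponding pairs.
\end{itemize}
Indeed, the part between the two vertices could otherwise be repeated indefinitely.

A \emph{walk} is a string joining two leaves. A substring of a walk is \emph{top} if the walk leaves it by direct steps at both ends, and \emph{bottom} if it leaves by inverse steps at both ends. One walk \emph{kisses} another if some top substring of the first is a bottom substring of the second. A walk whose steps are all of one kind represents the zero complex. The other walks which kiss none of their own translates represent, up to translation and reversal, the elements of $\cI$. Two elements are compatible if and only if no translate of either kisses the other. The modules $HY$ and $H'Y$ are the string modules of the longest top and the longest bottom substring of $Y$.

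Each wall $w$ has the following description. Its label is the module $M(\sigma)$ of a string $\sigma$, and
$$X_w=\rho\sigma\rho',\qquad X'_w=\lambda\sigma\lambda',\qquad E_w=\rho\sigma\lambda'\oplus\lambda\sigma\rho'.$$
We call these four walks the \emph{corners} of $w$, and we call $\rho,\rho',\lambda,\lambda'$ its \emph{tails}. Tails are read from $\sigma$ outwards. The tails $\rho,\rho'$ begin with a direct step, and we call them direct; the tails $\lambda,\lambda'$ begin with an inverse step, and we call them inverse. Since $E_w$ is compatible with all the corners, we have:
\begin{itemize}
\item[(N)] No translate of a corner kisses, or is kissed by, $\rho\sigma\lambda'$ or $\lambda\sigma\rho'$.
\end{itemize}

Let $v$ be a second wall with the same label, drawn through the same copy of $\sigma$. For a tail $r$ of $w$, let $\hat r$ be the corresponding tail of $v$. If $\hat r\neq r$, we say that $r$ is \emph{moved}, and we write $z_r$ for the vertex where the two separate. Otherwise $z_r$ denotes the leaf of $r$. We say that $v$ is \emph{nested} in $w$ if each moved direct tail of $w$ leaves $z_r$ by a direct step, and each moved inverse tail leaves $z_r$ by an inverse step.

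\begin{theorem}\label{th-gentle}
Let $A$ be a representation-finite gentle algebra. For a wall $w$, the following are equivalent.
\begin{enumerate}
\item $\ell_w\geq0$ defines a facet of $\Nef(\Sigma)$.
\item $w$ is isolated.
\item Every wall nested in $w$ has the same exchange pair as $w$.
\item $w$ is minimal.
\end{enumerate}
The facets are in bijection with the exchange pairs satisfying these conditions.
\end{theorem}

\subsection{Proof of Theorem~\ref{th-gentle}}
We use the basis of graph maps between string modules \cite{CB}. A graph map identifies a substring giving a quotient of the source with a substring giving a submodule of the target, and it kills the other basis vectors.

\begin{lemma}\label{nested}
If $v\preceq w$, then $v$ is nested in $w$.
\end{lemma}

\begin{proof}
Let $q_v$ and $q_w$ be the graph maps from $U_v$ and $U_w$ onto $M(\sigma)$. By Lemma~\ref{order}, some graph map $\varphi:U_w\to U_v$ has $q_v\varphi\neq0$. Since $d_w=1$, we have $q_v\varphi=q_w$. So $\varphi$ is given by a common substring $y$ of $X_w$ and $X_v$ which contains $\sigma$ and is top for $X_w$. At each end of $y$, either $X_v$ leaves by an inverse step, or $y$ reaches the end of the longest top substring of $X_v$. In the second case $X_v$ takes one direct step and then only inverse steps. Either way, $X_v$ can separate from $X_w$ only by an inverse step. The argument for the inverse tails is dual.
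\end{proof}

From now on, let $w$ be isolated and let $v$ be nested in $w$. Our aim is to show that no tail is moved. The hypotheses are symmetric under reversing $\sigma$, and under the duality which exchanges direct and inverse steps.

For a tail $r$, let $\alpha_r$ be its first arrow and $u_r$ the vertex reached by its first step. When $u_r$ is not a leaf, let $\gamma_r$ be the other arrow in the pair of $\alpha_r$ at $u_r$. A \emph{partner} of $r$ is a translate of a corner of $w$ which starts at the leaf of $r$, follows $r$ back to $u_r$, and then takes $\gamma_r$.

Order the walks starting at a given leaf by putting $Y<Y'$ if $Y$ takes the inverse step where the two separate. This is a total order. The partners of a direct tail $r$ are larger than the corners containing $r$. The partners of an inverse tail $r$ are smaller than the corners containing $r$.

\begin{lemma}\label{partner}
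Every moved tail has a partner.
\end{lemma}

\begin{proof}
By symmetry, we may take the tail to be $\rho$. Since $\rho$ takes a direct step at $z_\rho$, the longest top substring of $X_w$ meets $\rho$ in a string $x$ beginning at $u_\rho$. The module $M(x)$ is a summand of the kernel of $U_w\to M(\sigma)$. By Lemma~\ref{kernel}, the basis vector at $u_\rho$ is in the image of a graph map $HY\to M(x)$, for some corner $Y$. Replacing $Y$ by a translate, we obtain a top substring $y$ of $Y$ which is an initial part of $x$ and gives a submodule of $M(x)$. At $u_\rho$, the walk $Y$ leaves $y$ along $\gamma_\rho$.

If $y\neq x$, then $\rho$ leaves the far end of $y$ by an inverse step, while $Y$ takes a direct step. If $y=x$, both take the same direct step, after which $\rho$ has only inverse steps. So if $Y$ ever separates from $\rho$ beyond $u_\rho$, it does so by a direct step. It then kisses $\rho\sigma\lambda'$, contrary to (N). Hence $Y$ follows $\rho$ to its leaf.
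\end{proof}

\begin{lemma}\label{cases}
Suppose that $\rho$ is moved. Then $\rho$ has a partner $\delta Z$, where $Z$ is a corner containing $\rho'$ and $\delta$ carries the leaf of $\rho'$ to the leaf of $\rho$. If moreover $\rho'$ is not moved, then $\lambda$ is moved, $\lambda$ leaves a translate of $u_\rho$ along the translate of $\gamma_\rho$, and $\rho$ leaves a translate of $u_\lambda$ along the translate of $\alpha_\lambda$.
\end{lemma}

\begin{proof}
Write $u=u_\rho$, $\gamma=\gamma_\rho$, and $z=z_\rho$. Let $\delta Z$ be the smallest partner of $\rho$. Let $r$ be the tail of $Z$ whose leaf is carried to that of $\rho$, and let $s$ be the other tail of $Z$. We have $r\neq\rho$, since otherwise $\delta=1$ and $Z$ would contain $\alpha_\rho$ rather than $\gamma$. Let $\hat Z$ be the corner of $v$ corresponding to $Z$. The walks $\delta Z$ and $\delta\hat Z$ share the segment from $\delta z_r$ to $\delta z_s$. There are three possible positions for $\gamma$.

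\emph{Case 1: $\gamma$ lies on this segment.} Then $\delta\hat Z$ contains $\gamma$ and follows $\rho$ from $u$ to $\delta z_r$. If $\delta z_r$ lies strictly beyond $z$, then $\delta\hat Z$ separates from $\hat\rho$ at $z$, by a direct step. Suppose instead that $\delta z_r$ lies between $u$ and $z$, inclusive, so that $r$ is moved. If $r$ is inverse, then $\rho$ takes an inverse step at $\delta z_r$. Thus $\delta z_r\neq z$, and $\delta\hat Z$ separates from $\hat\rho$ at $\delta z_r$, again by a direct step. In both situations $\delta\hat Z$ kisses $\hat\rho\sigma\hat\lambda'$, contradicting (N) for $v$. So $r$ is direct and moved.

\emph{Case 2: $\gamma$ lies between $\delta z_r$ and the leaf of $\rho$.} Then $r$ is moved, so it has a partner $Y$. The walk $\delta Y$ follows $\delta r$ back to $\delta u_r$, so it contains $\gamma$ and is a partner of $\rho$. If $r$ were inverse, we would have $\delta Y<\delta Z$, contrary to our choice. So again $r$ is direct and moved.

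\emph{Case 3: $\gamma$ lies on $\delta s$, beyond $\delta z_s$.} Then $s$ is moved. Reading $\rho$ from $u$, we run backwards along a non-trivial initial part of $\delta s$, then cross $\delta\sigma$, and then follow $\delta r$. Suppose that $r$ is inverse, and let $Z'$ be the corner obtained from $Z$ by replacing $r$ with the direct tail on the same side. Then $\delta Z'$ kisses $\rho\sigma\lambda'$ along the substring from $u$ to the far end of $\delta\sigma$. This contradicts (N), so $r$ is direct. If $s$ were also direct, then $\rho\sigma\lambda'$ would kiss $\delta X'_w$ along $\delta\sigma$. So $s$ is inverse.

In every case $r$ is direct, and hence $r=\rho'$. If $\rho'$ is not moved, we are in Case 3 with $s=\lambda$. Then $\delta\lambda$ leaves $u$ along $\gamma$, and $\rho$ leaves $\delta u_\lambda$ along $\delta\alpha_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-gentle}]
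Theorem~\ref{th-facets} shows that (4) implies (1) and that (1) implies (2). Lemma~\ref{nested} shows that (3) implies (4). The last sentence of the theorem holds because distinct exchange pairs have non-proportional forms. It remains to deduce (3) from (2). Keep the notation above, and suppose that some tail is moved. By symmetry, we may assume that it is $\rho$.

We first show that $\rho'$ is not moved. Let $\delta Z$ be the partner of $\rho$ given by Lemma~\ref{cases}. If $\rho'$ were moved, the mirror image of that lemma would give it a partner $\delta'Z'$, where $Z'$ contains $\rho$ and $\delta'$ carries the leaf of $\rho$ to that of $\rho'$. The action is free, so $\delta'=\delta^{-1}$. Comparing each partner with the corners gives $Z'<\delta Z$ and $Z<\delta^{-1}Z'$, which is impossible.

By Lemma~\ref{cases}, the tail $\lambda$ is therefore moved, and it leaves a translate of $u_\rho$ along the translate of $\gamma_\rho$. By the dual of the previous paragraph, $\lambda'$ is not moved. The dual of Lemma~\ref{cases} now shows that $\lambda$ also leaves a translate of $u_\rho$ along the translate of $\alpha_\rho$. Since $\alpha_\rho$ and $\gamma_\rho$ are the two members of one pair, this contradicts (R).
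\end{proof}

We finish by showing that, in the absence of loops, the hypotheses under which \cite{PPPP} proves simpliciality cannot be weakened.

\begin{corollary}
Let $A$ be a representation-finite gentle algebra whose quiver has no loops. Then $\Nef(\Sigma)$ is simplicial if and only if every indecomposable module is a brick and the quiver has no oriented $2$-cycle.
\end{corollary}

\begin{proof}
Sufficiency is proved in \cite{PPPP}. Suppose that one of the two conditions fails. We claim that there are a brick $C$ and a simple module $S$, not a composition factor of $C$, with $\Ext^1(C,S)\neq0\neq\Ext^1(S,C)$. This is clear if there is an oriented $2$-cycle. Otherwise some string module is not a brick, so some string visits a vertex of $Q$ twice. Take a shortest string which begins and ends at the same vertex $i$ of $Q$. Its interior $x$ is non-empty, avoids $i$, and repeats no vertex, so $C=M(x)$ is a brick. By (R), its first and last arrows belong to the same pair at $i$. They are distinct, so one enters $i$ and the other leaves it. The claim then holds with $S$ the simple at $i$.

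The non-split extensions of $C$ by $S$ and of $S$ by $C$ are bricks. For any wall $w$ labelled $C$, the simple $S$ lies in $\cT_w$ or in $\cF_w$, so $\ell_w$ equals $1$ on one of these two bricks. By Theorem~\ref{th-main}, Lemma~\ref{key}, and Proposition~\ref{dual}, the cone $\Nef(\Sigma)$ is not simplicial.
\end{proof}

\begin{thebibliography}{BCDMTY}

\bibitem[ABDMPT]{ABDMPT} A. Abram, J. Bastidas, B. Dequ\^ene, A. H. Morales, G. Park, and H. Thomas, \emph{Flows on graphs with cycles, locally gentle algebras, and the Mutoperhedron}, arXiv:2601.08150.

\bibitem[AIR]{AIR} T. Adachi, O. Iyama, and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem[APR]{APR} D. Albertin, V. Pilaud, and J. Ritter, \emph{Removahedral congruences versus permutree congruences}, Electron. J. Combin. 28 (2021), Paper 4.8.

\bibitem[AHIKM]{AHIKM} T. Aoki, A. Higashitani, O. Iyama, R. Kase, and Y. Mizuno, \emph{Fans and polytopes in tilting theory I: Foundations}, arXiv:2203.15213.

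\bibitem[ABHY]{ABHY} N. Arkani-Hamed, Y. Bai, S. He, and G. Yan, \emph{Scattering forms and the positive geometry of kinematics, color and the worldsheet}, J. High Energy Phys. 2018, article 96.

\bibitem[AHL]{AHL} N. Arkani-Hamed, S. He, and T. Lam, \emph{Cluster configuration spaces of finite type}, SIGMA 17 (2021), Paper 092.

\bibitem[As]{Asai} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, arXiv:1905.02180.

\bibitem[BCZ]{BCZ} E. Barnard, A. Carroll, and S. Zhu, \emph{Minimal inclusions of torsion classes}, Algebr. Comb. 2 (2019), 879--901.

\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer, and P. Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. 120 (2014), 113--205.

\bibitem[BCDMTY]{BCDMTY} V. Bazier-Matte, N. Chapelier-Laget, G. Douville, K. Mousavand, H. Thomas, and E. Y\i ld\i r\i m, \emph{ABHY Associahedra and Newton polytopes of $F$-polynomials for finite type cluster algebras}, arXiv:1808.09986.

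\bibitem[BDMTY]{BDMTY} T. Br\"ustle, G. Douville, K. Mousavand, H. Thomas, and E. Y\i ld\i r\i m, \emph{On the combinatorics of gentle algebras}, Canad. J. Math. 72 (2020), 1551--1580.

\bibitem[Ca]{Casagrande} C. Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. 243 (2003), 99--126.

\bibitem[CLS]{CLS} D. Cox, J. Little, and H. Schenck, \emph{Toric varieties}, American Mathematical Society, Providence, RI, 2011.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Maps between representations of zero-relation algebras}, J. Algebra 126 (1989), 259--263.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. 2019, 852--892.

\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, and H. Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.

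\bibitem[F]{Fei} J. Fei, \emph{Tropical $F$-polynomials and general presentations}, arXiv:1911.10513.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, and J. Schr\"oer, \emph{Rigid modules and Schur roots}, Math. Z. 295 (2020), 1245--1277.

\bibitem[JLS]{JLS} D. Jahn, R. L\"owe, and C. Stump, \emph{Minkowski decompositions for generalized associahedra of acyclic type}, arXiv:2005.14065.

\bibitem[J]{Jasso} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. 2015, 7190--7237.

\bibitem[PPPP]{PPPP} A. Padrol, Y. Palu, V. Pilaud, and P.-G. Plamondon, \emph{Associahedra for finite type cluster algebras and minimal relations between $\mathbf g$-vectors}, arXiv:1906.06861.

\bibitem[PPR]{PPR} A. Padrol, V. Pilaud, and J. Ritter, \emph{Shard polytopes}, arXiv:2007.01008.

\bibitem[PPP]{PPP} Y. Palu, V. Pilaud, and P.-G. Plamondon, \emph{Non-kissing complexes and tau-tilting for gentle algebras}, arXiv:1707.07574.

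\end{thebibliography}
\end{document}
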